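\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\def\noi{\noindent}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\fS{\mathfrak{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{On the operators that implement a similarity of nests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

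\begin{abstract}
Let $\cN$ and $\cM$ be nests on a separable infinite-dimensional Hilbert space, and let $\theta:\cN\to\cM$ be an order isomorphism that preserves dimension. By Davidson's Similarity Theorem, $\theta$ is implemented by an invertible operator, although in general not by a unitary. We determine, up to unitary factors, all the operators that occur. If no unitary implements $\theta$ and $T$ is invertible, then $UTV$ implements $\theta$ for some unitaries $U,V$ if and only if $T^*T$ is not the sum of a scalar and an element of the Macaev ideal. Thus the obstruction found by Gohberg and Krein is the only one, and any operator that escapes it implements every similarity of nests. The proof rests on a version of the Similarity Theorem, and of Andersen's theorem, with optimal bounds on each singular value. In particular, we identify all the operator ideals for which these two theorems hold.
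\end{abstract}

\section{Introduction}

Let $\cH$ be a complex Hilbert space of countably infinite dimension. A \textit{nest} $\cN$ is a chain of closed subspaces of $\cH$ that contains $\{0\}$ and $\cH$ and is stable under intersections and closed spans. Its \textit{nest algebra} $\cT(\cN)$ consists of the operators in $\cB(\cH)$ that leave every $N\in\cN$ invariant. An order isomorphism $\theta:\cN\to\cM$ between two nests \textit{preserves dimension} if $\dim(\theta(N')\ominus\theta(N))=\dim(N'\ominus N)$ whenever $N\subset N'$. An invertible operator $S$ \textit{implements} $\theta$ if $SN=\theta(N)$ for all $N\in\cN$.

The Similarity Theorem of Davidson \cite{Da84} says that every dimension preserving $\theta$ is implemented by an operator $U+K$, with $U$ unitary and $K$ compact of arbitrarily small norm. The term $K$ cannot always be removed, because $\theta$ need not respect spectral multiplicity or null sets. In contrast, a theorem of Gohberg and Krein \cite{GK70} implies that $\theta$ is implemented by a unitary as soon as $K$ belongs to the \textit{Macaev ideal}
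$$
\fS_\omega=\Big\{K \text{ compact}\ :\ \sum_{n\geq1}\frac{s_n(K)}{n}<\infty\Big\},
$$
where $s_1(K)\geq s_2(K)\geq\ldots$ are the singular values of $K$.

This paper closes the gap between the two theorems. We decide which invertible operators can change the unitary type of a nest, and which changes a given operator can produce. If $\theta$ preserves dimension and is not implemented by a unitary, we prove that, for every invertible $T$,
\begin{equation}\label{eq intro}
UTV \text{ implements } \theta \text{ for some unitaries } U,V
\quad\Longleftrightarrow\quad T^*T\notin \C I+\fS_\omega .
\end{equation}
The condition on the right involves neither the nests nor $\theta$.

The question has two classical sources. Ringrose asked whether similar nests must be unitarily equivalent. Gohberg and Krein studied the factorization of a positive invertible operator as $A=G^*G$ with $G,G^{-1}\in\cT(\cN)$, and showed that it exists when $A-I\in\fS_\omega$. The two subjects are linked, since such a factorization exists exactly when the isomorphism $N\mapsto A^{1/2}N$ is implemented by a unitary. Andersen \cite{An80} proved that any two continuous nests are unitarily equivalent up to small compact perturbations of their projections (see also \cite{Ar83,Da86}). From this, Larson \cite{La85} deduced that all continuous nests are similar, and that factorization holds for every $A$ if and only if $\cN$ is countable. The Similarity Theorem then completed the classification. The book \cite{Da88} gives a full account. If $G$ is not required to be invertible in $\cT(\cN)$, the factorization problem has a quite different answer, found by Anoussis and Katsoulis \cite{AK98}.

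Two later papers are the closest to ours. Davidson \cite{Da91} took up the problem of replacing the compact operators in this theory by smaller ideals. Davidson and Huang \cite{DH94} studied the positive operators that factor along every nest. They showed that the Macaev condition characterizes those for which the factorization can always be taken to be \textit{special} in the sense of Gohberg and Krein. We follow here the account in \cite{QH26}, where operators prescribed outside $\fS_\omega$ are realized in a different spectral problem. A factorization need not be special, so that characterization does not tell which operators change multiplicity. As far as we know, this question and the finer one answered by Eq.~\eqref{eq intro} have remained open. We have not had access to the full texts of \cite{Da91,DH94}, and we claim no priority for the case of symmetrically normed ideals in Corollary \ref{cor ideals}.

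\medskip

Section \ref{sec prelim} collects what we need about singular values, nests and triangular factorization.

In Section \ref{sec small} we prove a quantitative Similarity Theorem (Theorem \ref{teo small}). Given any non-increasing positive sequence with $\sum_n\alpha_n/n=\infty$, we implement $\theta$ by an operator $U+K$ such that
$$
s_n(K)\leq\alpha_n\qquad\text{and}\qquad s_n(UP_NU^*-P_{\theta(N)})\leq\alpha_{2^n}
$$
for all $n\geq1$ and $N\in\cN$, where $P_N$ is the orthogonal projection onto $N$. It follows that the Similarity Theorem holds modulo an operator ideal exactly when that ideal is not contained in $\fS_\omega$. Likewise, Andersen's theorem holds exactly when the ideal is not contained in the trace class. The proof uses neither of these two theorems. We embed one nest in the other by an isometry that turns through a small angle at each dyadic scale. A second difference at each scale then makes this isometry triangular, at a cost that can be read off one singular value at a time.

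In Section \ref{sec modulus} we prove Eq.~\eqref{eq intro} (Theorem \ref{teo main}). For this we first make the similarity expansive, and then pass from bounds on its singular values to an exactly prescribed modulus. As a consequence, the converse of the Gohberg--Krein theorem holds along the unitary copies of any single uncountable nest (Corollary \ref{cor fact}).

\section{Preliminaries}\label{sec prelim}

All Hilbert spaces are complex and separable. The range of an operator $X$ is denoted by $R(X)$, and $yu^*$ is the operator $f\mapsto\langle f,u\rangle y$. The symbol $\cong$ stands for unitary equivalence.

\medskip

\noi\textbf{Singular values and operator ideals.} We refer to \cite{GK69} for this material. For compact $K,L$ and bounded $X,Y$ one has
\begin{equation}\label{eq fan}
s_{p+q-1}(K+L)\leq s_p(K)+s_q(L),\qquad s_n(XKY)\leq\|X\|\,\|Y\|\,s_n(K).
\end{equation}
An \textit{operator ideal} is a two-sided ideal $\cJ$ of $\cB(\cH)$ with $\{0\}\neq\cJ\neq\cB(\cH)$. Its elements are compact. If $L\in\cJ$ and $s_n(K)\leq s_n(L)$ for all $n$, then $K\in\cJ$. The Schatten ideals $\fS_p$, $1\leq p<\infty$, are contained in $\fS_\omega$, and their norms are written $\|\cdot\|_p$.

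\begin{rem}\label{rem cond}
We call $\{\alpha_n\}_{n\geq1}$ a \textit{non-Macaev sequence} if it is positive, non-increasing and $\sum_n\alpha_n/n=\infty$. By Cauchy condensation, the last condition is equivalent to $\sum_j\alpha_{q^j}=\infty$, for any fixed integer $q\geq2$. Hence $\{\alpha_{cn^d}\}_{n\geq1}$ is again a non-Macaev sequence for all $c,d\in\N$.
\end{rem}

\begin{lem}\label{lem pad}
Let $L$ and $L'$ be positive compact operators on infinite-dimensional spaces, with $s_n(L)=s_n(L')$ for all $n$. Then $L$ is unitarily equivalent to a trace class perturbation of $L'$.
\end{lem}
\begin{proof}
If the rank is finite, then $L\cong L'$. Otherwise, choose an infinite summable subsequence of the nonzero eigenvalues, and replace its terms by $0$ in both operators. The resulting operators have the same nonzero eigenvalues and infinite-dimensional kernels, so they are unitarily equivalent.
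\end{proof}

\noi\textbf{Nests and spectral measures.} The two nests related by an order isomorphism are allowed to act on different spaces. For a spectral measure $E$ on $[0,1]$, acting on a space $\cH_E$, we put $E_t=E([0,t])$. We write $E=E^a\oplus E^c$ for its decomposition into an atomic and a non-atomic part. Given two spectral measures, let
$$
\cT(F,E)=\{X\in\cB(\cH_F,\cH_E)\ :\ (I-E_t)XF_t=0 \text{ for all } t\in[0,1]\}.
$$
These linear spaces are closed in the weak operator topology (WOT), and $\cT(F,E)\,\cT(F',F)\subset\cT(F',E)$. The following parametrization is standard.

\begin{lem}\label{lem param}
Let $\theta:\cN\to\cM$ be a dimension preserving order isomorphism. There are a non-decreasing map $t\mapsto N_t$ from $[0,1]$ onto $\cN$ and spectral measures $E,F$ with $E_t=P_{N_t}$ and $F_t=P_{\theta(N_t)}$. Moreover:
\begin{itemize}
\item[i)] $\rank E(\Delta)=\rank F(\Delta)$ for every interval $\Delta\subset[0,1]$, and $E^a\cong F^a$;
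\item[ii)] if $E^c\cong F^c$, then $\theta$ is implemented by a unitary. This is always the case when $\cN$ is countable.
\end{itemize}
\end{lem}
\begin{proof}
Take an injective positive operator $\rho$ with trace one, and set $\tau(N)=\Tr(\rho P_N)$. The map $\tau:\cN\to[0,1]$ is strictly increasing and preserves suprema and infima. Let $N_t$ be the largest $N$ with $\tau(N)\leq t$. Then $N_{\tau(N)}=N$, and $N_t=\bigcap_{s>t}N_s$ for $t<1$. Since $\theta$ also preserves suprema and infima, both $P_{N_t}$ and $P_{\theta(N_t)}$ are strongly right continuous. They therefore define spectral measures.

The range of $E([0,t))$ is $\bigvee_{s<t}N_s\in\cN$, and the range of $F([0,t))$ is its image under $\theta$. This gives the equality of ranks for all intervals, including points, and so $E^a\cong F^a$. If also $E^c\cong F^c$, then $E\cong F$, and an intertwining unitary implements $\theta$. Finally, if $\cN$ is countable, the continuous functions $t\mapsto\|E^c_tx\|^2$ take countably many values and must vanish. The same holds for $F^c$, so both non-atomic parts are absent.
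\end{proof}

\noi\textbf{Triangular factorization.} A positive invertible operator $A$ \textit{factors along} $\cN$ if $A=G^*G$ for some invertible $G$ with $G,G^{-1}\in\cT(\cN)$. We use the following theorem of Gohberg and Krein \cite[Ch.~IV]{GK70} (see also \cite{La85,Da88}).

\begin{teo}\label{teo GK}
A positive invertible operator $A$ with $A-I\in\fS_\omega$ factors along every nest.
\end{teo}

\begin{fed}
A positive invertible operator $A$ is \textit{admissible} for an order isomorphism $\theta$ if $A\cong S^*S$ for some $S$ that implements $\theta$.
\end{fed}

\begin{lem}\label{lem adm}
Let $\theta:\cN\to\cM$ be an order isomorphism.
\begin{itemize}
\item[i)] For invertible $T$, the operator $T^*T$ is admissible for $\theta$ if and only if $UTV$ implements $\theta$ for some unitaries $U,V$.
\item[ii)] If $A$ is admissible for $\theta$, then so is $\lambda A$ for every $\lambda>0$, and $A^{-1}$ is admissible for $\theta^{-1}$.
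\item[iii)] If $A$ is admissible for $\theta$, then so is every positive invertible $A'$ with $A'-A\in\fS_\omega$.
\end{itemize}
\end{lem}
\begin{proof}
$i)$ If $S^*S=V^*T^*TV$ with $V$ unitary, then $U=S(TV)^{-1}$ is unitary. The converse is clear.

$ii)$ Use $\lambda^{1/2}S$ and $S^{-1}$, and note that $(S^{-1})^*S^{-1}=(SS^*)^{-1}\cong(S^*S)^{-1}$.

$iii)$ We may assume that $A=S^*S$. Then $(S^{-1})^*A'S^{-1}\in I+\fS_\omega$. By Theorem \ref{teo GK}, this operator equals $G^*G$ with $G,G^{-1}\in\cT(\cM)$. So $GS$ implements $\theta$ and $(GS)^*GS=A'$.
\end{proof}

\section{Similarities with small singular values}\label{sec small}

We begin with a theorem that controls at the same time the similarity and the displacement of the projections of the nest.

\begin{teo}[Prescribed bounds]\label{teo small}
Let $\theta:\cN\to\cM$ be a dimension preserving order isomorphism, and let $\{\alpha_n\}_{n\geq1}$ be a non-Macaev sequence. Then there are a unitary $U$ and a compact operator $K$ such that $U+K$ implements $\theta$, the operators $UP_NU^*-P_{\theta(N)}$ are compact, and
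\begin{equation}\label{eq bounds}
s_n(K)\leq\alpha_n,\qquad s_n(UP_NU^*-P_{\theta(N)})\leq\alpha_{2^n}
\end{equation}
for all $n\geq1$ and $N\in\cN$.
\end{teo}

The proof occupies Section \ref{sec proof small}. In Section \ref{sec cons small} we show that the divergence of $\sum_n\alpha_n/n$ is necessary for each of the two bounds, unless $\theta$ is implemented by a unitary.

\subsection{Proof of Theorem \ref{teo small}}\label{sec proof small}

Let $a=\{a_j\}_{j\geq1}$ be a non-increasing sequence in $(0,1]$ with $a_j\to0$ and $\sum_ja_j=\infty$. It will be chosen at the end, and no constant below depends on it. Let
$$
\hat a=(a_1,a_1,a_2,a_2,a_2,a_2,a_3,\ldots)
$$
be the sequence in which $a_j$ is repeated $2^j$ times.

For $b\in\{a,\hat a\}$ and $C\in\N$, let $\cS_C(b)$ be the class of compact operators $K$ such that $s_{C(m-1)+1}(K)\leq Cb_m$ for all $m\geq1$. Equivalently, $s_n(K)\leq Cb_{\lceil n/C\rceil}$ for all $n\geq1$. These classes increase with $C$ and are stable under adjoints. By Eq.~\eqref{eq fan},
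\begin{equation}\label{eq classes}
\cS_C(b)+\cS_{C'}(b)\subset\cS_{C+C'}(b),\qquad X\,\cS_C(b)\,Y\subset\cS_{rC}(b)
\end{equation}
whenever $\|X\|\,\|Y\|\leq r\in\N$.

\begin{fed}\label{def local}
Let $E,F$ be spectral measures on $[0,1]$. An operator $X:\cH_F\to\cH_E$ is \textit{$C$-local} if $\|X\|\leq C$ and
\begin{itemize}
\item[i)] there are $X_+\in\cT(F,E)$ and $X_-\in\cT(E,F)$ such that $X-X_+$ and $X^*-X_-$ belong to $\cS_C(\hat a)$;
\item[ii)] $E_tX-XF_t\in\cS_C(a)$ for all $t\in[0,1]$.
\end{itemize}
\end{fed}

\begin{lem}\label{lem calculus}
A contraction that intertwines two spectral measures is $1$-local. If $X$ and $Y$ are $C$-local, then $X^*$ is $C$-local, $X+Y$ is $2C$-local and $XY$ is $3C^2$-local, whenever the spectral measures involved match.
\end{lem}
\begin{proof}
Only the product needs comment. Since $a_1\leq1$, we have $\|X_+\|\leq2C$. By Eq.~\eqref{eq classes},
$$
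XY-X_+Y_+=(X-X_+)Y+X_+(Y-Y_+)\in\cS_{3C^2}(\hat a).
$$
The same argument applies to $Y^*X^*-Y_-X_-$. For $Y:\cH_{F'}\to\cH_F$, condition $ii)$ follows from
$E_tXY-XYF'_t=(E_tX-XF_t)Y+X(F_tY-YF'_t)$.
\end{proof}

We now set up the dyadic notation. Let $\mu$ be a non-atomic probability measure on $[0,1]$. For each $j\geq1$, partition $[0,1]$ into intervals $\Delta_{j,1},\ldots,\Delta_{j,2^j}$ of measure $2^{-j}$, listed from left to right, so that $\Delta_{j,i}=\Delta_{j+1,2i-1}\cup\Delta_{j+1,2i}$. Consider the unit vectors $u_{j,i}=2^{j/2}1_{\Delta_{j,i}}$ in $L^2(\mu)$ and the operators
$$
Q_j=\sum_{i=1}^{2^j}u_{j,i}u_{j,i}^*,\qquad B_j=\sum_{i=2}^{2^j}u_{j,i-1}u_{j,i}^*,\qquad D_j=Q_j-B_j .
$$
Put $Q_0=0$. The projections $Q_j$ increase strongly to $I$, because every $1_{[0,t]}$ lies within $2^{-j/2}$ of $R(Q_j)$. For $t\in[0,1]$, let $\Pi^t_j=u_{j,i}u_{j,i}^*$, where $i$ is the index with $t\in\Delta_{j,i}$.

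\begin{lem}\label{lem bessel}
Let $\{X_j\}_{j\geq1}$ be one of the sequences $\{D_j\}$, $\{D_j^*\}$ or $\{\Pi_j^t\}$.
\begin{itemize}
\item[i)] $\sum_j\|X_jf\|^2\leq49\|f\|^2$ for all $f\in L^2(\mu)$.
\item[ii)] Let $\eta_j\in\ell^2$ with $\|\eta_j\|\to0$. Then the series of operators $f\mapsto\sum_jX_j^2f\otimes\eta_j$, from $L^2(\mu)$ to $L^2(\mu)\otimes\ell^2$, converges in norm. Its sum has the form $Y'\Lambda Y$, where $\|Y\|,\|Y'\|\leq7$ and $\Lambda=\bigoplus_j\|\eta_j\|\,I_{R(X_j)}$.
\end{itemize}
\end{lem}
\begin{proof}
$i)$ Let $l\leq j$ and $g=\sum_ic_iu_{l,i}$, and put $c_{2^l+1}=0$. The coordinates of $g$ in the basis $\{u_{j,p}\}_p$ are constant on blocks of length $2^{j-l}$. Therefore
$$
D_jg=2^{(l-j)/2}\sum_{i=1}^{2^l}(c_i-c_{i+1})\,u_{j,\,i2^{j-l}},\qquad\|D_jg\|\leq2\cdot2^{(l-j)/2}\|g\|.
$$
For arbitrary $f$, put $f_l=(Q_l-Q_{l-1})f$. Since $D_j=D_jQ_j$, we get $\|D_jf\|\leq2\sum_{l\leq j}2^{(l-j)/2}\|f_l\|$. Young's convolution inequality gives the bound, as $2/(1-2^{-1/2})<7$. Reversing the order of the intervals gives it for $D_j^*$.

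The unit vectors defining the projections $\Pi^t_j$ have Gram matrix $(2^{-|j-l|/2})_{j,l}$. Its row sums are less than $6$, so $\sum_j\|\Pi_j^tf\|^2\leq6\|f\|^2$.

\medskip

\noi $ii)$ Write $\eta_j=\|\eta_j\|\eta_j'$ with $\|\eta'_j\|=1$. Define $Yf=(X_jf)_j\in\bigoplus_jR(X_j)$ and $Y'(g_j)_j=\sum_jX_jg_j\otimes\eta_j'$. By $i)$, $\|Y\|\leq7$. Applying $i)$ to $\{X_j^*\}$ in each coordinate of $h\in L^2(\mu)\otimes\ell^2$, we get $\sum_j\|(X_j^*\otimes I)h\|^2\leq49\|h\|^2$. Hence, for finitely supported $(g_j)_j$,
$$
|\langle Y'(g_j)_j,h\rangle|\leq\sum_j\|g_j\|\,\|(X_j^*\otimes I)h\|\leq7\,\|(g_j)_j\|\,\|h\|,
$$
so $\|Y'\|\leq7$. The partial sums of the series are obtained by truncating $\Lambda$ in $Y'\Lambda Y$, and these truncations converge in norm.
\end{proof}

We write $F\prec E$ if $F$ is non-atomic and $\rank E(\Delta)=\infty$ for every interval $\Delta$ with $F(\Delta)\neq0$. The next proposition is the main step. The slow rotation in its proof is in the spirit of Berg's gradual exchange technique \cite{Be74}, with the dyadic scale as the variable.

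\begin{pro}\label{pro isometry}
If $F\prec E$, there is a $98$-local isometry $V:\cH_F\to\cH_E$.
\end{pro}
\begin{proof}
We may assume that $\cH_F\neq\{0\}$. Write $F$ as a countable direct sum $\bigoplus_mF^m$, where $F^m$ acts by multiplication on $L^2(\mu_m)$ and $\mu_m$ is a non-atomic probability measure. Choose disjoint sets $J_m\subset\N$ with $\sum_{j\in J_m}a_j=\infty$. To obtain them, cut $\N$ into finite blocks on which $a$ has sum at least one, and give infinitely many blocks to each $m$. The dyadic objects and the vectors defined below depend on $m$, but we mostly omit this index.

\medskip

\noi\textit{Step 1: a slowly turning unit vector.} Let $\{\delta_k\}_{k\geq0}$ be the standard basis of $\ell^2$. Define a path of unit speed on the unit sphere by
$$
\gamma(k\pi/2+s)=\cos(s)\,\delta_k+\sin(s)\,\delta_{k+1},\qquad k\geq0,\quad0\leq s\leq\pi/2 .
$$
For $j\geq1$, set
$$
\xi_j=\gamma\Big(\sum_{l\in J_m,\ l<j}a_l\Big),\qquad\eta_j=\xi_j-\xi_{j+1}.
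$$
Then
\begin{equation}\label{eq eta}
\|\eta_j\|\leq a_j\ \text{ for } j\in J_m,\qquad\eta_j=0\ \text{ for } j\notin J_m.
\end{equation}
Since $\sum_{l\in J_m}a_l=\infty$, for each $k$ there is $d(k)\geq1$ such that the $k$-th coordinates of $\xi_j$ and $\eta_j$ vanish for all $j>d(k)$. In particular, $\xi_j\to0$ weakly.

\medskip

\noi\textit{Step 2: the isometry.} Let $\cG_m=\bigoplus_kR(Q_{d(k)})\otimes\delta_k\subset L^2(\mu_m)\otimes\ell^2$. The vectors $u_{d(k),i}\otimes\delta_k$ form an orthonormal basis of $\cG_m$. Each projection $E(\Delta_{d(k),i})$ has infinite rank, because $F\prec E$. Running through the countably many triples $(m,k,i)$, we can therefore choose recursively an orthonormal family of vectors $e_{m,k,i}\in R(E(\Delta_{d(k),i}))$.

Let $Z_m:L^2(\mu_m)\otimes\ell^2\to\cH_E$ be the partial isometry with initial space $\cG_m$ that sends $u_{d(k),i}\otimes\delta_k$ to $e_{m,k,i}$. The operators $Z_m$ have mutually orthogonal ranges. If $j\leq d(k)$, then $u_{j,i}$ is a linear combination of those $u_{d(k),p}$ with $\Delta_{d(k),p}\subset\Delta_{j,i}$. By the choice of $d(k)$, it follows that $R(Q_j)\otimes\xi_j\subset\cG_m$ and
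\begin{equation}\label{eq support}
y_{j,i}:=Z_m(u_{j,i}\otimes\eta_j)\in R(E(\Delta_{j,i})).
\end{equation}
Define
$$
V_mf=Z_m\sum_{j\geq1}(Q_j-Q_{j-1})f\otimes\xi_j,\qquad f\in L^2(\mu_m).
$$
The terms of the sum are mutually orthogonal and belong to $\cG_m$, so $V_m$ is an isometry. Hence the row $V=[V_m]_m:\cH_F\to\cH_E$ is an isometry as well.

Summation by parts gives
$$
\sum_{j=1}^p(Q_j-Q_{j-1})f\otimes\xi_j=\sum_{j=1}^{p-1}Q_jf\otimes\eta_j+Q_pf\otimes\xi_p ,
$$
and the last term tends weakly to zero. Thus
\begin{equation}\label{eq expansion}
V_m=\sum_{j\geq1}W_j\quad\text{in the WOT},\qquad\text{where}\quad W_j=\sum_{i=1}^{2^j}y_{j,i}u_{j,i}^* .
\end{equation}

\medskip

\noi\textit{Step 3: three small operators.} Put
$$
K_m=\sum_jW_jD_j^2,\qquad K_m'=\sum_jW_j(D_j^*)^2,\qquad K^t_m=\sum_jW_j\Pi_j^t,
$$
and let $K,K',K^t:\cH_F\to\cH_E$ be the corresponding rows. Since $W_jf=Z_m(Q_jf\otimes\eta_j)$, Lemma \ref{lem bessel} shows that the series converge in norm, and that each of the three rows has the form
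$$
[Z_m]_m\Big(\bigoplus_mY'_m\Big)\Big(\bigoplus_m\Lambda_m\Big)\Big(\bigoplus_mY_m\Big),\qquad\|Y_m\|,\|Y_m'\|\leq7 .
$$
The first factor is a partial isometry. By Eq.~\eqref{eq eta}, each $j$ contributes a nonzero summand to $\Lambda_m$ for at most one $m$. This summand has norm at most $a_j$. Its rank is at most $2^j$ in the first two cases, and at most one in the third. Consequently the three operators are compact, and
\begin{equation}\label{eq three}
s_n(K)\leq49\,\hat a_n,\qquad s_n(K')\leq49\,\hat a_n,\qquad s_n(K^t)\leq49\,a_n .
\end{equation}

\medskip

\noi\textit{Step 4: locality.} Suppose that $y\in R(E(\Delta))$ and $u\in R(F(\Delta'))$, where the interval $\Delta$ lies to the left of the interval $\Delta'$. Then $yu^*\in\cT(F,E)$. Indeed, $F_tu\neq0$ forces $\Delta\subset[0,t]$, and then $(I-E_t)y=0$. The same holds with $E$ and $F$ interchanged. So Eq.~\eqref{eq support} gives, for $r=1,2$,
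$$
W_jB_j^r=\sum_{i>r}y_{j,i-r}u_{j,i}^*\in\cT(F^m,E),\qquad B_j^rW_j^*=\sum_{i>r}u_{j,i-r}y_{j,i}^*\in\cT(E,F^m).
$$
Now $Q_j-D_j^2=2B_j-B_j^2$. Together with Eq.~\eqref{eq expansion}, this yields
\begin{align*}
V_m-K_m&=\sum_jW_j(2B_j-B_j^2)\in\cT(F^m,E),\\
(V_m-K_m')^*&=\sum_j(2B_j-B_j^2)W_j^*\in\cT(E,F^m),
\end{align*}
with convergence in the WOT. By Eq.~\eqref{eq three}, the operators $V_+=V-K$ and $V_-=(V-K')^*$ satisfy Definition \ref{def local} $i)$ with $C=49$.

Finally, fix $t$. An interval $\Delta_{j,i}$ that does not contain $t$ is either contained in $[0,t]$ or disjoint from it. In both cases $E_t\,y_{j,i}u_{j,i}^*=y_{j,i}u_{j,i}^*\,F^m_t$. Hence $E_t(V-K^t)=(V-K^t)F_t$, and
$$
E_tV-VF_t=E_tK^t-K^tF_t\in\cS_{98}(a).\qedhere
$$
\end{proof}

We turn the embedding into an equivalence by the absorption argument familiar from Voiculescu's theorem \cite{Vo76} (compare \cite{An80,Ar83}).

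\begin{pro}\label{pro absorb}
There is an absolute constant $C_1$ such that, whenever $F\prec E$, there is a $C_1$-local unitary from $\cH_{E\oplus F}$ onto $\cH_E$.
\end{pro}
\begin{proof}
The measure $F^\infty=F\oplus F\oplus\cdots$ also satisfies $F^\infty\prec E$. Let $V:\cH_{F^\infty}\to\cH_E$ be given by Proposition \ref{pro isometry}. The isometries $\sigma(f_1,f_2,\ldots)=(0,f_1,f_2,\ldots)$ and $\iota f=(f,0,0,\ldots)$ intertwine the relevant spectral measures. The operator $I-VV^*+V\sigma V^*$ is an isometry with range $R(V\iota)^\perp$. Therefore
$$
(x,f)\longmapsto(I-VV^*+V\sigma V^*)x+V\iota f
$$
is a unitary from $\cH_E\oplus\cH_F$ onto $\cH_E$. It is obtained from $V$, $V^*$ and intertwining contractions by a fixed number of sums and products, so Lemma \ref{lem calculus} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo small}]
Let $E,F$ be as in Lemma \ref{lem param}. If $F^c(\Delta)\neq0$ for an interval $\Delta$, then this projection has infinite rank, and so does $E(\Delta)$. Thus $F^c\prec E$, and likewise $E^c\prec F$. Proposition \ref{pro absorb} provides $C_1$-local unitaries
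$$
U_1:\cH_{E\oplus F^c}\to\cH_E,\qquad U_2:\cH_{F\oplus E^c}\to\cH_F .
$$
Since $E^a\cong F^a$, some unitary $U_0$ intertwines $E\oplus F^c$ with $F\oplus E^c$. Hence $U=U_2U_0U_1^*:\cH_E\to\cH_F$ is a $C_0$-local unitary, for an absolute constant $C_0\in\N$.

It remains to choose $a$. We may replace $\alpha$ by a smaller non-Macaev sequence, so we assume that $\alpha_1\leq1/3$ and $\alpha_n\to0$. (If $\inf_n\alpha_n>0$, use a small multiple of $1/\log(n+1)$.) Put $q=4^{C_0}$ and $a_j=\alpha_{q^j}/C_0$. By Remark \ref{rem cond}, $\sum_ja_j=\infty$.

Given $n$, let $m=\lceil n/C_0\rceil$. Then $2^n\leq q^m$, so $C_0a_m\leq\alpha_{2^n}$. Also $\hat a_m=a_j$ for some $j$ with $m<2^{j+1}$. For this $j$ we have $n\leq C_02^{j+1}\leq q^j$, so $C_0\hat a_m\leq\alpha_n$. Thus there are $U_+\in\cT(E,F)$ and $U_-\in\cT(F,E)$ with
$$
s_n(U-U_+)\leq\alpha_n,\qquad s_n(U^*-U_-)\leq\alpha_n,\qquad s_n(F_tU-UE_t)\leq\alpha_{2^n}.
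$$
This is Eq.~\eqref{eq bounds} for $K=U_+-U$.

Since $\alpha_1\leq1/3$, the operator $U_+$ is invertible and $\|I-U_-U_+\|\leq7/9$. The Neumann series shows that $(U_-U_+)^{-1}\in\cT(E,E)$, and so $U_+^{-1}=(U_-U_+)^{-1}U_-\in\cT(F,E)$. Hence $U_+N_t=\theta(N_t)$ for all $t$.
\end{proof}

\subsection{Consequences for operator ideals}\label{sec cons small}

Theorem \ref{teo small} bounds each singular value separately, so it applies to ideals that carry no norm.

\begin{cor}\label{cor ideals}
Let $\cJ$ be an operator ideal, and let $\theta:\cN\to\cM$ be a dimension preserving order isomorphism of nests on $\cH$ that is not implemented by a unitary.
\begin{itemize}
\item[i)] $\theta$ is implemented by an operator $U+K$, with $U$ unitary and $K\in\cJ$, if and only if $\cJ\not\subset\fS_\omega$.
\item[ii)] There is a unitary $U$ with $UP_NU^*-P_{\theta(N)}\in\cJ$ for all $N\in\cN$ if and only if $\cJ\not\subset\fS_1$.
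\end{itemize}
\end{cor}
\begin{proof}
$i)$ If $L\in\cJ\setminus\fS_\omega$, apply Theorem \ref{teo small} with $\alpha_n=s_n(L)$. Conversely, suppose that $U+K$ implements $\theta$ and $K\in\fS_\omega$. Then $I$ is admissible by Lemma \ref{lem adm} $iii)$, so a unitary implements $\theta$.

\medskip

\noi $ii)$ If $L\in\cJ\setminus\fS_1$, put $\alpha_1=s_1(L)$ and $\alpha_n=s_j(L)$ for $2^{j-1}<n\leq2^j$. This is a non-Macaev sequence with $\alpha_{2^n}=s_n(L)$, and Theorem \ref{teo small} applies.

Conversely, let $E,F$ be as in Lemma \ref{lem param}, and suppose that $UE_tU^*-F_t\in\fS_1$ for all $t$. We show that $E^c\cong F^c$, which contradicts the hypothesis on $\theta$. We may assume that $U=I$. Choose a non-atomic probability measure $\mu$ with respect to which $E^c$ and $F^c$ are absolutely continuous. The finite function $t\mapsto\|E_t-F_t\|_1$ is Borel, being the supremum of the trace norms of a sequence of finite-dimensional compressions. After multiplying $\mu$ by a strictly positive density, we may assume that this function is $\mu$-integrable.

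Let $f(x)=\mu([x,1])$. By Fubini's theorem,
$$
\int f\,dE-\int f\,dF=\int(E_t-F_t)\,d\mu(t)\in\fS_1 .
$$
The function $f$ carries $\mu$ to Lebesgue measure on $[0,1]$. So the absolutely continuous parts of the two operators on the left are $\int f\,dE^c$ and $\int f\,dF^c$. By the Kato--Rosenblum theorem \cite[Ch.~X]{Ka76}, self-adjoint operators with trace class difference have unitarily equivalent absolutely continuous parts. Finally, the monotone function $g(y)=\min\{x:f(x)\leq y\}$ satisfies $g(f(x))=x$ outside the intervals on which $f$ is constant, hence $\mu$-almost everywhere. Applying $g$, we obtain $\int x\,dE^c\cong\int x\,dF^c$, that is, $E^c\cong F^c$.
\end{proof}

\begin{exa}
Let $\theta$ be an order isomorphism between continuous nests, and let $\varepsilon>0$. Then $\theta$ preserves dimension. The choice of $\alpha$ made in the proof of item $ii)$ gives a unitary $U$ with
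$$
s_n(UP_NU^*-P_{\theta(N)})\leq\frac{\varepsilon}{n\log(n+1)}
$$
for all $n$ and $N$. In particular, Andersen's theorem holds modulo the weak trace class.
\end{exa}

\section{Similarities with prescribed modulus}\label{sec modulus}

We come to the main result.

\begin{teo}[Prescribed operator]\label{teo main}
Let $\theta:\cN\to\cM$ be a dimension preserving order isomorphism of nests on $\cH$, and let $T\in\cB(\cH)$ be invertible. The following conditions are equivalent:
\begin{itemize}
\item[i)] there are unitaries $U,V$ such that $UTV$ implements $\theta$;
\item[ii)] $T^*T\notin\C I+\fS_\omega$, or $\theta$ is implemented by a unitary.
\end{itemize}
\end{teo}

\begin{rem}
Two things separate this statement from Theorem \ref{teo small}. First, $T^*T-I$ may be compact and positive, while Theorem \ref{teo small} gives no control on signs. Second, we need the exact unitary equivalence class of $T^*T$, and this operator may have continuous spectrum. We treat the two points in this order.
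\end{rem}

\subsection{Proof of Theorem \ref{teo main}}

The first lemma majorizes a positive compact operator by the real part of a triangular one. The index of the singular values gets squared, which is harmless by Remark \ref{rem cond}. The use of $\Phi(I+\Phi)^{-1}$ imitates the analytic cut-off functions of Hardy space theory (see, e.g., \cite{Ki99}).

\begin{lem}\label{lem majorant}
Let $\cN$ be a nest and let $Q$ be a positive compact operator. There is a compact $G\in\cT(\cN)$ such that $G+G^*\geq Q$, $\|G\|\leq\|Q\|$ and
$$
s_{n^2}(G)\leq s_n(Q)+2\,\|Q\|\,n^{-1/2},\qquad n\geq1 .
$$
\end{lem}
\begin{proof}
Let $P$ be a projection of rank at most $r$. For each finite subnest of $\cN$, add the block diagonal part of $P$ to twice its strictly upper triangular part. These operators form a bounded net in $\fS_2$, and a weak cluster point $\Phi$ satisfies
$$
\Phi\in\cT(\cN),\qquad\Phi+\Phi^*=2P,\qquad\|\Phi\|_2\leq2\sqrt r .
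$$
Put $X=I+\Phi$. Since $X+X^*\geq2I$, we have $\|I-\varepsilon X\|<1$ for small $\varepsilon>0$. So $X$ is invertible and $X^{-1}\in\cT(\cN)$. Let $G_P=\Phi X^{-1}\in\cT(\cN)$. From $X^*X=I+2P+\Phi^*\Phi$ we get $\|X^{-1}\|\leq1$, $\|G_P\|\leq1$ and $\|G_P\|_2\leq2\sqrt r$. Moreover,
$$
X^*(G_P+G_P^*)X=2P+2\Phi^*\Phi\geq X^*PX,
$$
because $\|P(x+\Phi x)\|^2\leq2\|Px\|^2+2\|\Phi x\|^2$. Thus $G_P+G_P^*\geq P$.

Now write $Q=\sum_{r\geq1}c_rP_r$, where $c_r=s_r(Q)-s_{r+1}(Q)$ and $P_r$ is a projection of rank at most $r$. The series $G=\sum_rc_rG_{P_r}$ converges in norm, and it satisfies $\|G\|\leq\|Q\|$ and $G+G^*\geq Q$. The sum of the terms with $r\geq n$ has norm at most $s_n(Q)$. The sum of the other terms has Hilbert--Schmidt norm at most $2\|Q\|\sqrt n$, so its singular value of index $n^2$ is at most $2\|Q\|n^{-1/2}$.
\end{proof}

\begin{pro}\label{pro expansive}
Let $\theta:\cN\to\cM$ be a dimension preserving order isomorphism of nests on infinite-dimensional spaces, and let $\{\kappa_n\}_{n\geq1}$ be a non-Macaev sequence. There are numbers $0\leq\ell_n\leq\kappa_n$ such that
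$$
\diag(1+\ell_n)_{n\geq1}\oplus B
$$
is admissible for $\theta$, for every positive invertible matrix $B$ of finite (possibly zero) size.
\end{pro}
\begin{proof}
We may assume that $\kappa_1\leq1$. By Remark \ref{rem cond}, $\alpha_n=\kappa_{48n^2}/22$ is a non-Macaev sequence. Let $S=U+K$ be given by Theorem \ref{teo small}, and put
$$
L=S^*S-I=U^*K+K^*S,\qquad Q=|L| .
$$
Since $\|S\|\leq2$, we have $s_{2n-1}(L)\leq3\alpha_n$. In particular $\|Q\|<1/4$. Lemma \ref{lem majorant}, applied to $2Q$, gives a compact $G\in\cT(\cN)$ with
$$
G+G^*\geq2Q,\qquad\|G\|\leq1/2,\qquad s_{4n^2}(G)\leq6\alpha_n+n^{-1/2}.
$$
The operator $I+G$ is invertible in $\cT(\cN)$, so $S_1=S(I+G)$ implements $\theta$. Using $L\geq-Q$ and $2Q\leq I$, we find that
\begin{align*}
S_1^*S_1&\geq(I+G)^*(I+G)-(I+G)^*Q(I+G)\\
&\geq I+G+G^*+G^*G-2Q-2G^*QG\ \geq\ I .
\end{align*}
Hence
$$
L_1=S_1^*S_1-I=(I+G)^*L(I+G)+G+G^*(I+G)
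$$
is positive and compact. By Eq.~\eqref{eq fan},
$$
s_{12n^2}(L_1)\leq\tfrac94\,s_{4n^2}(L)+\tfrac52\,s_{4n^2}(G)\leq22\,\alpha_n+3n^{-1/2}.
$$
Each integer $p\geq12$ satisfies $12n^2\leq p\leq48n^2$ for some $n$. It follows that $s_p(L_1)\leq\kappa_p+3(48/p)^{1/4}$.

Put $\ell_p=\min\{s_p(L_1),\kappa_p\}$ for $p\geq1$. Then $\diag(s_p(L_1)-\ell_p)\in\fS_5\subset\fS_\omega$. By Lemma \ref{lem pad}, $L_1$ is unitarily equivalent to a trace class perturbation of $\diag(s_p(L_1))\oplus0$, where the zero block has the size of $B$. So $\diag(1+\ell_p)\oplus B$ differs by an element of $\fS_\omega$ from an operator unitarily equivalent to $S_1^*S_1$. It is admissible by Lemma \ref{lem adm} $iii)$.
\end{proof}

The next lemma cuts an uncountable nest into infinitely many pieces that can be handled separately. We give $\Gamma=\N\cup\{\infty\}$ its natural order.

\begin{lem}\label{lem glue}
Let $\theta:\cN\to\cM$ be a dimension preserving order isomorphism of uncountable nests on $\cH$. There are dimension preserving order isomorphisms $\theta_k$, $k\in\Gamma$, of nests on infinite-dimensional spaces, with the following property. Let $Y$ be an invertible operator on a space $\bigoplus_{k\in\Gamma}\cL_k$ such that $Y$ and $Y^{-1}$ are block upper triangular. If $Y_{kk}^*Y_{kk}$ is admissible for $\theta_k$ for every $k$, then $Y^*Y$ is admissible for $\theta$.
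\end{lem}
\begin{proof}
By the proof of Lemma \ref{lem param}, $\cN$ is order isomorphic to a subset of $\R$. An uncountable subset of $\R$ contains a point with uncountably many of its points on each side. So every uncountable order interval of $\cN$ splits into two uncountable ones.

Choose $N_*$ such that $[\{0\},N_*]$ and $[N_*,\cH]$ are uncountable. Then choose recursively $\{0\}=N^{1}\subset N^{2}\subset\cdots\subset N_*$ in $\cN$ such that $[N^{k},N^{k+1}]$ and $[N^{k+1},N_*]$ are uncountable. The spaces
$$
\cH_k=N^{k+1}\ominus N^{k}\quad(k\in\N),\qquad\cH_\infty=\Big(\bigvee_kN^{k}\Big)^\perp
$$
are infinite-dimensional, and $\cH=\bigoplus_{k\in\Gamma}\cH_k$. Define $\cH'_k$ in the same way from the subspaces $\theta(N^k)$. Then $\theta_k(N\cap\cH_k)=\theta(N)\cap\cH_k'$ defines a dimension preserving order isomorphism between nests on $\cH_k$ and $\cH'_k$. For every $N\in\cN$ there is $k\in\Gamma$ with
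\begin{equation}\label{eq pieces}
N=\Big(\bigoplus_{l<k}\cH_l\Big)\oplus(N\cap\cH_k),\qquad\theta(N)=\Big(\bigoplus_{l<k}\cH'_l\Big)\oplus\theta_k(N\cap\cH_k).
\end{equation}

Let $Y$ be as in the statement. By triangularity, $Y_{kk}$ is invertible, with inverse $(Y^{-1})_{kk}$. Lemma \ref{lem adm} $i)$ gives unitaries $V_k:\cH_k\to\cL_k$ and $U_k:\cL_k\to\cH_k'$ such that $U_kY_{kk}V_k$ implements $\theta_k$. Put $S=(\bigoplus_kU_k)\,Y\,(\bigoplus_kV_k)$. Both $S$ and $S^{-1}$ are block upper triangular, and their diagonal blocks implement $\theta_k$ and $\theta_k^{-1}$, respectively. By Eq.~\eqref{eq pieces}, $SN\subset\theta(N)$ and $S^{-1}\theta(N)\subset N$. Thus $S$ implements $\theta$, and $S^*S\cong Y^*Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo main}]
Put $A=T^*T$. Condition $i)$ says that $A$ is admissible for $\theta$.

Suppose first that $A\in\lambda I+\fS_\omega$ for a scalar $\lambda$. Then $\lambda>0$. By Lemma \ref{lem adm}, $A$ is admissible if and only if $I$ is admissible, that is, if and only if a unitary implements $\theta$. This proves the theorem in this case.

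From now on $A\notin\C I+\fS_\omega$, and we must show that $A$ is admissible. If $\cN$ is countable, then $TN\mapsto\theta(N)$ is a dimension preserving order isomorphism of countable nests. By Lemma \ref{lem param} it is implemented by a unitary $U$, and $UT$ implements $\theta$. So we assume that $\cN$ is uncountable.

\medskip

\noi\textit{Step 1: normalization of $A$.} Each of the following changes is allowed by Lemma \ref{lem adm}. By the Weyl--von Neumann theorem \cite[Ch.~X]{Ka76}, a self-adjoint Hilbert--Schmidt perturbation of arbitrarily small norm makes $A$ diagonal in some orthonormal basis. After scaling, $1$ belongs to the essential spectrum of $A$.

At least one of the positive and negative parts $(A-I)_\pm$ lies outside $\fS_\omega$. We have $(A^{-1}-I)_+=A^{-1}(A-I)_-$. So, replacing $(A,\theta)$ by $(A^{-1},\theta^{-1})$ if necessary, we may assume that $(A-I)_+\notin\fS_\omega$. Finally, choose infinitely many diagonal entries whose distances to $1$ are summable, and replace them by $1$. This changes $A$ and $(A-I)_+$ by trace class operators.

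Now $A$ has infinitely many diagonal entries equal to $1$. It also has entries $\lambda_n\geq1+\kappa_n$, $n\geq 1$, in distinct positions, where $\{\kappa_n\}$ is a non-Macaev sequence. Indeed, take $\kappa_n=s_n((A-I)_+)$ if $(A-I)_+$ is compact, and a small constant sequence otherwise.

Partition $\N$ into the progressions $\{2^{p-1}(2n-1):n\geq1\}$, $p\geq1$, and label these progressions by $\Gamma$. This relabels our entries as $\lambda_{k,n}\geq1+\kappa_{k,n}$, with $(k,n)\in\Gamma\times\N$. By Remark \ref{rem cond}, $\{\kappa_{k,n}\}_{n\geq1}$ is a non-Macaev sequence for each $k$. Pairing each $\lambda_{k,n}$ with its own entry equal to $1$, we obtain
\begin{equation}\label{eq A}
A\cong\bigoplus_{k,n}\begin{pmatrix}1&0\\0&\lambda_{k,n}\end{pmatrix}\ \oplus\ \diag(\rho_r)_{r\in\Omega},
\end{equation}
where the countable, possibly empty, set $\Omega$ indexes the remaining entries.

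\medskip

\noi\textit{Step 2: triangular blocks of size two.} Let $\theta_k$, $k\in\Gamma$, be given by Lemma \ref{lem glue}. Apply Proposition \ref{pro expansive} to $\theta_k$ and $\{\kappa_{k,n}\}_{n\geq1}$, obtaining numbers $0\leq\ell_{k,n}\leq\kappa_{k,n}$. Set
$$
c_{k,n}=(1+\ell_{k,n})^{1/2},\qquad d_{k,n}=\lambda_{k,n}^{1/2}/c_{k,n}.
$$
Both numbers are at least $1$. As in the simplest case of Horn's theorem \cite{Ho54}, consider
$$
Y_{(k,n)}=\begin{pmatrix}c_{k,n}&b_{k,n}\\0&d_{k,n}\end{pmatrix},\qquad b_{k,n}=\big((c_{k,n}^2-1)(d_{k,n}^2-1)\big)^{1/2}.
$$
Its determinant is $\lambda_{k,n}^{1/2}$, and the squares of its entries add up to $1+\lambda_{k,n}$. So this matrix and its transpose have singular values $\lambda_{k,n}^{1/2}$ and $1$.

\medskip

\noi\textit{Step 3: placing the blocks.} Choose recursively an injective map $\pi$ from the disjoint union of $\Gamma\times\N$ and $\Omega$ into $\Gamma$, with $\pi(k,n)\neq k$ for all $k,n$. Consider a Hilbert space $\cL$ with an orthonormal basis made of vectors $v_{k,n}$, $w_{k,n}$ and $w_r$, where $(k,n)\in\Gamma\times\N$ and $r\in\Omega$. Decompose it as $\cL=\bigoplus_{k\in\Gamma}\cL_k$ by declaring that
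$$
v_{k,n}\in\cL_k,\qquad w_{k,n}\in\cL_{\pi(k,n)},\qquad w_r\in\cL_{\pi(r)}.
$$
Thus $\cL_k$ is spanned by $\{v_{k,n}\}_{n\geq1}$ and at most one further basis vector.

Define $Y$ on $\cL$ as a direct sum. On the plane with ordered basis $(v_{k,n},w_{k,n})$, it acts by $Y_{(k,n)}$ if $k<\pi(k,n)$, and by the transpose of $Y_{(k,n)}$ if $\pi(k,n)<k$. On the remaining vectors, $Yw_r=\rho_r^{1/2}w_r$. By Eq.~\eqref{eq A}, $Y$ is bounded and invertible, and $Y^*Y\cong A$.

By construction, $Y$ and $Y^{-1}$ are block upper triangular with respect to $\bigoplus_k\cL_k$. The vectors $v_{k,n}$ and $w_{k,n}$ lie in different summands, so no entry $b_{k,n}$ appears in a diagonal block. Therefore
$$
Y_{kk}^*Y_{kk}=\diag(1+\ell_{k,n})_{n\geq1}\oplus B^{(k)},
$$
where $B^{(k)}$ is a positive invertible matrix of size at most one. This operator is admissible for $\theta_k$ by Proposition \ref{pro expansive}. Lemma \ref{lem glue} now shows that $A$ is admissible for $\theta$.
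\end{proof}

\subsection{Consequences for multiplicity and factorization}

\begin{exa}
For $1\leq p\leq\infty$, let $\cV_p$ be the nest of subspaces $L^2([0,t],\C^p)$, $0\leq t\leq1$, where $\C^\infty=\ell^2$. It is continuous and has uniform multiplicity $p$. The natural isomorphism $\cV_p\to\cV_q$ preserves dimension, and it is implemented by a unitary only when $p=q$.

Fix $p\neq q$. By Theorem \ref{teo main}, an invertible operator $T$ carries some unitary copy of $\cV_p$ onto a unitary copy of $\cV_q$ if and only if $T^*T\notin\C I+\fS_\omega$. For instance, $T=I+\diag\big((\log(n+1))^{-s}\big)_{n\geq1}$ does so for all $p,q$ when $0<s\leq1$. When $s>1$, it preserves the unitary type of every nest.
\end{exa}

We finish with the converse of Theorem \ref{teo GK}, for which one uncountable nest is enough.

\begin{cor}\label{cor fact}
Let $\cN$ be an uncountable nest on $\cH$, and let $A\in\cB(\cH)$ be positive and invertible. Then $A$ factors along $V\cN$ for every unitary $V$ if and only if $A\in\C I+\fS_\omega$. In particular, for an operator ideal $\cJ$, all the positive invertible operators in $I+\cJ$ factor along $\cN$ if and only if $\cJ\subset\fS_\omega$.
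\end{cor}
\begin{proof}
In both statements, sufficiency follows from Theorem \ref{teo GK}. Suppose that $A\notin\C I+\fS_\omega$. Since $\cN$ is uncountable, Larson's theorem \cite{La85} gives a positive invertible $A_0$ that does not factor along $\cN$. The isomorphism $\theta(N)=A_0^{1/2}N$ preserves dimension. No unitary $W$ implements it, since $G=W^*A_0^{1/2}$ would then give a factorization of $A_0$.

By Theorem \ref{teo main}, $UA^{1/2}V$ implements $\theta$ for some unitaries $U,V$. If we had $A=G^*G$ with $G,G^{-1}\in\cT(V\cN)$, then $UA^{1/2}G^{-1}V$ would be a unitary implementing $\theta$. Hence $A$ does not factor along $V\cN$.

For the last assertion, take $K\in\cJ\setminus\fS_\omega$ and $A=I+|K|$. With $V$ as above, the operator $V^*AV\in I+\cJ$ does not factor along $\cN$.
\end{proof}

\end{document}
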